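\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Fun}{\mathbb F\mathbf{un}}
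\newcommand{\Mod}{\mathbb M\mathbf{od}}
\newcommand{\Th}{\mathbb T\mathbf h}
\newcommand{\Cont}{\mathbb C\mathbf{ont}}
\newcommand{\Alg}{\textup{-}\mathbb A\mathbf{lg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\tto}{\Rightarrow}
\newcommand{\wb}{{\overline w}}
\DeclareMathOperator*{\colim}{colim}

\title[Gabriel--Ulmer duality for weak morphisms]{Gabriel--Ulmer duality for\\ lax, colax and pseudo morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18C10, 18C30, 18C35, 18N10, 18N15}

\begin{document}

\begin{abstract}
Gabriel--Ulmer duality reconstructs a limit theory from its category of models, and identifies the categories that so arise. We prove such a duality for two-dimensional structures together with their lax, colax or pseudo morphisms. Both sides consist of enhanced 2-categories satisfying the same elementary exactness conditions, with the roles of lax and colax exchanged. It follows that the enhanced 2-categories of models of tight or rigged limit sketches, and those of algebras for accessible 2-monads, form a single class, which can be recognised intrinsically, with no sketch, monad or forgetful functor given. For these sketches, this answers a question of Arkor, Bourke and Ko. We also construct the classifying theory of a sketch, show that it has the same weak morphisms as the sketch, and prove an embedding theorem for enhanced 2-categories.
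\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite limit theory can be recovered from its category of models, as the opposite of the category of finitely presentable models. Categories of models can also be recognised without knowing a theory: they are the locally finitely presentable categories \cite{GU71}. Both facts hold for 2-categories \cite{Kel82}, but only with respect to strict morphisms, whereas the morphisms met in practice are usually pseudo, lax or colax.

Arkor, Bourke and Ko \cite{ABK24} showed that weak morphisms are properly described by sketches in \emph{enhanced 2-categories}, or \emph{$\F$-categories}. Such a $\K$ is a 2-category $\K_\lambda$ of \emph{loose} morphisms with a sub-2-category $\K_\tau$ of \emph{tight} ones. For each weakness $w\in\{p,l,c\}$ (pseudo, lax, colax), the models in $\Cat$ of an $\F$-sketch $\cS$ form an $\F$-category $\Mod_w(\cS)$, in which the strict morphisms are tight and the $w$-morphisms are loose. They asked whether these $\F$-categories can be characterised, and how the free theory on a sketch interacts with weak morphisms \cite[\S9]{ABK24}. We answer both questions for sketches with rigged weights. This class contains all tight limit sketches and, when $w=p$, all PIE-limit sketches.

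Monoidal categories show what the difficulties are. The 2-category of lax monoidal functors is not locally presentable, since it lacks equalisers. The 2-category of strict monoidal functors is locally presentable, but its finitely presentable objects form the wrong theory. Each of them represents a construction on monoidal categories. One such construction is the category of objects $x$ with $x\otimes x=x$, and lax monoidal functors do not act on it. Another is the category of morphisms $x\otimes y\to z$, and on this they do act:
\[(x\otimes y\to z)\quad\longmapsto\quad\big(\phi x\otimes\phi y\to\phi(x\otimes y)\to\phi z\big).\]
We call constructions of the second kind \emph{sorts}. They will be the objects of the theory.

The sort above is the \emph{lax} limit of the operation $\otimes$. On the other hand, it is the \emph{colax} limit of a lax monoidal functor that is again a monoidal category. Theories and their $\F$-categories of models therefore have limits of opposite variance. Apart from this, they turn out to satisfy the same axioms. Call an $\F$-category with finite tight limits \emph{$w$-exact} if
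\begin{enumerate}
\item every loose morphism has a colax, lax or pseudo limit, for $w=l,c,p$ respectively;
\item a loose morphism $f$ is tight whenever $fe$ is tight for some tight $e$ that has a loose section;
\item every pair of tight morphisms that is contractible by a loose morphism, in the sense of Beck, has a tight coequaliser that is split by a loose morphism.
\end{enumerate}
Write $\wb$ for the weakness dual to $w$, and let $\kappa$ be a regular cardinal. Our main result is the following (Theorem~\ref{duality}).

\begin{theorem*}[Duality]
The assignment $\T\mapsto\Mod_w(\T)$ is a contravariant biequivalence between
\begin{itemize}
\item small $\wb$-exact $\F$-categories with $\kappa$-small tight limits, and
\item $w$-exact $\F$-categories that are tightly $\kappa$-presentable (Definition~\ref{presentable}).
\end{itemize}
Its inverse sends $\K$ to the $\F$-category of its sorts of rank $\kappa$.
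\end{theorem*}

When every morphism is tight, this is Kelly's duality for 2-categories. If we do not keep track of $\kappa$, the presentability condition takes a simple form, and we obtain the following (Theorem~\ref{recognition} and Remark~\ref{uniformise}).

\begin{theorem*}[Recognition]
The following are equivalent for an $\F$-category $\K$.
\begin{enumerate}
\item $\K$ is $w$-exact, $\K_\tau$ is locally presentable, and $\K_\tau\to\K_\lambda$ has a left adjoint whose induced comonad is accessible.
\item $\K\simeq\Mod_w(\cS)$ for a tight limit sketch $\cS$.
\item $\K\simeq\Mod_w(\cS)$ for a sketch $\cS$ with $\wb$-rigged weights.
\item $\K\simeq T\Alg_w$ for an accessible 2-monad $T$ on a locally presentable 2-category.
\end{enumerate}
\end{theorem*}

Some restriction on the weights is necessary: Example~\ref{monos} gives a sketch whose models satisfy every axiom except the third exactness condition.

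\subsection{Outline of the paper}

Sections~\ref{conventions} and~\ref{background} fix conventions and state the results we use. Section~\ref{exactness} introduces exactness, and Section~\ref{sorts} introduces sorts and presentability. In Section~\ref{the-duality} we reconstruct each side of the duality from the other. The adjunction between the two sides is the symmetry of internalisation of \cite{ABK24}. Section~\ref{applications} contains the recognition theorem, the classifying theory of a sketch, a Morita theorem and an embedding theorem. Section~\ref{future} lists what remains open, and Appendix~\ref{appendix} proves one lemma by calculation.

\subsection{Related work}

\subsubsection{Two-dimensional presentability}
Kelly's duality \cite{Kel82} applies to $\F$-enriched categories, but it concerns $\F$-natural transformations, and hence strict morphisms. Di Liberti and Osmond \cite{DO22} prove a bicategorical duality, which describes pseudo morphisms up to biequivalence. Bourke \cite{Bou21} and Gambino and Tendas \cite{GT26} prove that many 2-categories of pseudo morphisms are accessible. None of these gives a duality for lax or colax morphisms, or one that relates strict morphisms to weak ones.

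\subsubsection{Two-dimensional monadicity}
Bourke \cite{Bou14} gives conditions under which a \emph{given} $\F$-functor exhibits its domain as $T\Alg_w$. The representation of loose morphisms by tight spans is his, and our Lemma~\ref{extension} is essentially a case of his orthogonality theorem. Ko \cite{Ko26} uses that theory to prove that the models of a tight sketch, in any locally presentable $\F$-category, are the algebras for an enhanced 2-monad. The implication from (2) to (4) above is therefore hers. What is new in the recognition theorem is condition (1), in which no base is supplied, and the reduction of rigged sketches to tight ones.

\subsubsection{Coalgebras for weak morphism classifiers}
Sorts are dual to coalgebras for the weak morphism classifier of \cite{BKP89}. Lack and Shulman \cite{LS12} use these coalgebras to define rigged weights, and Bourke and Garner \cite{BG13} use them to study pie algebras. The idea of passing to generalised multicategories so as to make a 2-monad lax-idempotent is due to Hermida \cite{Her01}. \v St\v ep\'an \cite[Chapter~6]{Ste25} relates it to the lax morphism classifier. Theorem~\ref{recognition}(5) is a general result of this kind.

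\section{Notational conventions}\label{conventions}

\subsection{Notation}
We fix a regular cardinal $\kappa$, possibly $\omega$, and a weakness $w\in\{p,l,c\}$, with $\overline p=p$, $\overline l=c$ and $\overline c=l$. Tight morphisms are written $\to$ and loose ones $\lto$. Juxtaposition denotes horizontal composition, and $\circ$ denotes vertical composition.

When the direction of a 2-cell matters, we give the argument for $l$. The case $c$ is obtained by reversing 2-cells, and the case $p$ by taking the structural 2-cells to be invertible. The one step that needs more for $p$ is treated in Appendix~\ref{appendix}.

\subsection{Size conventions}
We fix a Grothendieck universe and do not distinguish small from essentially small. $\Cat$ is the 2-category of small categories. Sketches are small. All $\F$-categories are locally small, except for functor $\F$-categories with large domain, which are formed in a larger universe.

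\section{Background on enhanced 2-categories}\label{background}

\subsection{Sketches and their models}
An \emph{$\F$-category} $\K$ is a 2-category $\K_\lambda$ with a wide and locally full sub-2-category $\K_\tau$ \cite{LS12}. We regard a 2-category as an $\F$-category in which every morphism is tight. An \emph{$\F$-functor} is a 2-functor preserving tightness. It is \emph{fully faithful} if it is invertible on loose hom-categories and reflects tightness. It is an \emph{equivalence} if it is also surjective on objects up to tight isomorphism. A \emph{tight limit} is a weighted limit in $\K_\tau$ preserved by $\K_\tau\to\K_\lambda$.

The objects of $\Fun_w(\J,\C)$ are the $\F$-functors $\J\to\C$. A loose morphism $\phi\colon M\lto N$ is a $w$-natural transformation whose 2-cell $\phi_f$ is an identity for each tight $f$. For $w=l$ and $f\colon A\lto B$, this 2-cell has the form $\phi_f\colon Nf\,\phi_A\tto\phi_B\,Mf$. Tight morphisms are 2-natural transformations with tight components, and 2-cells are modifications.

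A \emph{sketch} $\cS$ is a small $\F$-category $\bS$ with a set of $\F$-weighted cones. Its \emph{models} in $\C$ are the $\F$-functors sending these to limit cones. They span a full sub-$\F$-category $\Mod_w(\cS,\C)$ of $\Fun_w(\bS,\C)$. We omit $\C$ when it is $\Cat$; a model is then simply a model of the underlying 2-sketch. A sketch is \emph{tight} if its weights are weights for tight limits, and \emph{$\kappa$-ary} if their underlying $\Cat$-weights are $\kappa$-small.

\begin{theorem}[{\cite[Proposition~7.1]{ABK24}}]\label{symmetry}
Exchanging variables gives an isomorphism
\[\Fun_w(\J,\Fun_\wb(\K))\cong\Fun_\wb(\K,\Fun_w(\J)),\]
natural in the $\F$-categories $\J$ and $\K$.
\end{theorem}

In particular, for a full sub-$\F$-category $\K$ of $\Fun_w(\bS)$, the inclusion transposes to an $\F$-functor $\ev\colon\bS\to\Fun_\wb(\K)$ with $\ev_X(M)=MX$.

\begin{definition}
An $\F$-weight $W$ is \emph{$w$-pointwise} if every $\Fun_w(\J)$ has $W$-weighted limits and these are preserved by each evaluation. A sketch is \emph{$w$-admissible} if its weights are $\wb$-pointwise.
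\end{definition}

\begin{example}\label{rigged}
Weights for tight limits are $w$-pointwise \cite[Proposition~A.2]{ABK24}, so tight sketches are $w$-admissible. More generally, the $w$-rigged weights of Lack and Shulman are $w$-pointwise, by \cite[Theorem~5.10]{LS12}; see also \cite{Ko26}. This is all we need to know about rigged weights. The $\F$-weights attached to PIE weights in \cite[\S8.3]{ABK24} are $p$-rigged \cite[Theorem~6.12]{LS12}. Hence PIE-limit sketches, such as the one for regular categories, are $p$-admissible.
\end{example}

\subsection{Limits of loose morphisms}

\begin{definition}
An \emph{$l$-graph} of $f\colon A\lto B$ consists of tight morphisms $\pi_1\colon G\to A$ and $\pi_2\colon G\to B$ and a 2-cell $\varpi\colon\pi_2\tto f\pi_1$, subject to two conditions. They exhibit $G$ as the colax limit of $f$ in $\K_\lambda$, and a loose morphism $h$ into $G$ is tight whenever $\pi_1h$ and $\pi_2h$ are. We define \emph{$c$-graphs} and \emph{$p$-graphs} in the same way, using lax and pseudo limits.
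\end{definition}

Thus $w$-graphs are the $\wb$-limits of loose morphisms of \cite{LS12,Bou14}. The graph of a tight morphism is a finite tight limit. Every graph has a unique loose morphism $r\colon A\lto G$ with
\begin{equation}\label{section}
\pi_1r=1,\qquad\pi_2r=f,\qquad\varpi r=1.
\end{equation}

\subsection{Locally presentable 2-categories}
We use the following facts from \cite{Kel82}, where they are proved for $\kappa=\omega$ and noted to hold in general.
\begin{enumerate}[label=(K\arabic*),ref=(K\arabic*)]
\item\label{K1} The $\Cat$-valued models of a $\kappa$-ary 2-sketch are reflective in the functor 2-category and closed under $\kappa$-filtered colimits. They form a locally $\kappa$-presentable 2-category.
\item\label{K2} Let $\mathscr C$ be a small 2-category with $\kappa$-small limits, and let $\Lex_\kappa(\mathscr C)$ be the 2-category of 2-functors $M\colon\mathscr C\to\Cat$ preserving them. Each such $M$ is the $\kappa$-filtered colimit of the $\mathscr C(Z,-)$, indexed by the pairs $(Z,m)$ with $m$ an object of $MZ$.
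\item\label{K3} A 2-functor between locally $\kappa$-presentable 2-categories that preserves limits and $\kappa$-filtered colimits has a left adjoint. A $\Cat$-valued 2-functor on such a 2-category preserves limits and $\kappa$-filtered colimits if and only if it is represented by a $\kappa$-presentable object.
\item\label{K4} In a cocomplete 2-category, let $\mathscr G$ be a small full sub-2-category of $\kappa$-presentable objects that is closed under $\kappa$-small colimits. Then the $\kappa$-filtered colimits of objects of $\mathscr G$ are closed under all small colimits, and hence under retracts.
\end{enumerate}

\section{Exact enhanced 2-categories}\label{exactness}

\subsection{Graphs}
In the presence of graphs, being weakly natural in the loose morphisms requires no extra data.

\begin{lemma}\label{extension}
If $\K$ has $w$-graphs, then restriction $\Fun_\wb(\K)_\lambda\to[\K_\tau,\Cat]$ is invertible on hom-categories.
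\end{lemma}

The proof is in Appendix~\ref{appendix}. Preservation of graphs is similarly automatic.

\begin{lemma}\label{preservation}
Let $\K$ have $w$-graphs. A 2-functor $M\colon\K_\lambda\to\Cat$ that preserves the $w$-graphs of tight morphisms preserves all $w$-graphs.
\end{lemma}

\begin{proof}
Let $G$ be the graph of $f\colon A\lto B$, and let $H$ be the graph of the tight morphism $\pi_2\colon G\to B$. Generalised elements of $G$ are triples $(a,b,\beta\colon b\tto fa)$, and those of $H$ are triples $(g,b,\beta\colon b\tto\pi_2g)$. The formulas
\[(a,b,\beta)\mapsto(ra,b,\beta),\qquad(g,b,\beta)\mapsto(\pi_1g,b,\varpi g\circ\beta)\]
exhibit $G$ as a retract of $H$ in $\K_\lambda$, by \eqref{section}. The same formulas, with $M$ applied to $r$, $\pi_1$ and $\varpi$, exhibit the graph of $Mf$ as a retract of the graph of $M\pi_2$. The two retractions commute with the comparison functors out of $MG$ and $MH$. Hence the comparison for $f$ is a retract of the comparison for $\pi_2$, which is invertible.
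\end{proof}

\subsection{Exactness}

\begin{definition}\label{exact}
Let $\K$ be an $\F$-category.
\begin{enumerate}
\item A \emph{cover} is a tight morphism with a loose section. $\K$ is \emph{separated} if, for every cover $e$ and loose morphism $f$, tightness of $fe$ implies tightness of $f$.
\item A \emph{contractible pair} consists of tight morphisms $u,v\colon Z\to Y$ and a loose morphism $t\colon Y\lto Z$ with $ut=1$ and $vtu=vtv$. A \emph{quotient} of it consists of a tight morphism $e\colon Y\to X$ and a loose morphism $s\colon X\lto Y$ with $es=1$ and $se=vt$.
\item $\K$ is \emph{$w$-exact} if it has finite tight limits and $w$-graphs, is separated, and has quotients of contractible pairs.
\end{enumerate}
\end{definition}

In a quotient, $seu=sev$, so that $eu=ev$. Thus $e$ is a split coequaliser of $u$ and $v$ in $\K_\lambda$. If $\K$ is separated, then $e$ is also a coequaliser in $\K_\tau$. Separatedness also implies that a loose inverse of a tight morphism is tight. Every finitely complete 2-category is $w$-exact.

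\begin{proposition}\label{fun-exact}
For every $\F$-category $\J$, the $\F$-category $\Fun_w(\J)$ is $w$-exact, and its $w$-graphs are computed pointwise. A full sub-$\F$-category closed under finite tight limits, $w$-graphs and loose retracts is also $w$-exact.
\end{proposition}

\begin{proof}
Tight limits exist by Example~\ref{rigged}. Given $\phi\colon M\lto N$, let $GA$ be the graph of $\phi_A$, whose objects are the triples $(x,y,\beta\colon y\to\phi_Ax)$. For $f\colon A\lto B$, put
\[Gf(x,y,\beta)=\big(Mf\,x,\ Nf\,y,\ (\phi_f)_x\circ Nf\,\beta\big).\]
With the componentwise action on morphisms and 2-cells, $G$ is a 2-functor with tight projections to $M$ and $N$. Loose morphisms $a\colon P\lto M$ and $b\colon P\lto N$ and a modification $\theta\colon b\tto\phi a$ induce functors $h_A\colon PA\to GA$. The modification axiom for $\theta$ says exactly that each pair $(a_f,b_f)$ is a 2-cell $h_f$. This gives the unique factorisation $h$, which is tight if $a$ and $b$ are. The two-dimensional universal property holds pointwise.

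Let $e$ be a cover. Its components are split epimorphisms, and $(\phi e)_f=\phi_fe_A$. So $\phi$ is tight if $\phi e$ is.

Let $(u,v,t)$ be a contractible pair with codomain $Y$. Then $\epsilon=vt$ is idempotent, so each component splits as $\epsilon_A=s_Ae_A$. The functor $e_A$ is a split coequaliser of $u_A$ and $v_A$. These coequalisers assemble into a 2-functor $X$ and a tight morphism $e\colon Y\to X$. Since $\epsilon u=\epsilon v$, with $u$ and $v$ tight, we have $\epsilon_fu_A=\epsilon_fv_A$. Hence $\epsilon_f=s_fe_A$ for a unique 2-cell $s_f\colon Yf\,s_A\tto s_B\,Xf$. As the $e_A$ are split epimorphisms, $s$ is a loose morphism with $se=\epsilon$. For the same reason, $ese=evt=eut=e$ implies $es=1$.

The last claim follows because a quotient is a loose retract.
\end{proof}

\begin{proposition}\label{mod-exact}
If $\cS$ is $w$-admissible, then $\Mod_w(\cS)$ is $w$-exact.
\end{proposition}

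\begin{proof}
Put $\K=\Fun_w(\bS)$, and consider a cone of $\cS$ with weight $W$, diagram $D$ and vertex $X$. The limit $L=\{W,\ev\,D\}$ exists in $\Fun_\wb(\K)$ and is pointwise. Its projections are 2-natural on $\K_\tau$, so the restriction of $L$ to $\K_\tau$ is $M\mapsto\{W_\lambda,MD\}$. The cone induces a tight morphism $c\colon\ev_X\to L$, which is a 2-natural transformation on all of $\K_\lambda$. The models are the objects $M$ for which each such $c_M$ is invertible.

Both $\ev_X$ and $L$ preserve tight limits, so they preserve $w$-graphs by Lemma~\ref{preservation}. By 2-naturality of $c$, the models are closed under tight limits, $w$-graphs and loose retracts.
\end{proof}

\begin{example}\label{monos}
Let $\cS$ consist of a single loose morphism $X\lto Y$, with a pullback cone expressing that it is a monomorphism. The models are the injective functors. They are closed in $\Fun_p(\bS)$ under tight limits. They are also closed under $p$-graphs, by the formula for $Gf$ above and the invertibility of $\phi_f$.

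Let $I=\{0\cong1\}$, and consider the models $\Delta\colon I\to I\times I$ and $1\colon I\to I$. The two product projections give a pair of tight morphisms from the first to the second. This pair is contracted by the pseudo morphism with components $1_I$ and $i\mapsto(i,0)$. The resulting idempotent is split by $I\to1$, which is not injective. Hence $\Mod_p(\cS)$ is separated and has finite tight limits and $p$-graphs, but is not $p$-exact.
\end{example}

The conditions on covers and quotients are modelled on Beck's theorem, which we use in the following form.

\begin{lemma}\label{beck}
Let $\K$ be $w$-exact, and let $V\colon\K_\lambda\to\B$ be a 2-functor that is invertible on hom-categories. If its restriction $V_\tau$ to $\K_\tau$ has a left adjoint, then $V_\tau$ is monadic.
\end{lemma}

\begin{proof}
A tight morphism inverted by $V$ has a loose inverse, and hence a tight one. So $V_\tau$ is conservative. If $V$ sends a tight pair to one with a split coequaliser, then the contraction lifts along $V$, and so the pair is contractible. Its quotient is a coequaliser in $\K_\tau$. It is split in $\K_\lambda$, so it is preserved by $V$. These are the hypotheses of the enriched monadicity theorem \cite[Theorem~II.2.1]{Dub70}.
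\end{proof}

\section{Sorts and presentability}\label{sorts}

\begin{definition}
A \emph{sort} of an $\F$-category $\K$ is a 2-functor $X\colon\K_\lambda\to\Cat$ whose restriction to $\K_\tau$ is representable. The representing object $|X|$ is its \emph{carrier}. A sort \emph{has rank $\kappa$}, or is a \emph{$\kappa$-sort}, if $|X|$ is $\kappa$-presentable in $\K_\tau$. We write $\Th(\K)$ for the full sub-$\F$-category of $\Fun_\wb(\K)$ spanned by the $\kappa$-sorts.
\end{definition}

Suppose that $\K_\tau\to\K_\lambda$ has a left adjoint, so that $\K_\lambda(A,B)\cong\K_\tau(QA,B)$ for a 2-comonad $Q$ on $\K_\tau$. We call $Q$ the \emph{classifier}. Then $\K_\lambda$ is the Kleisli 2-category of $Q$. By Linton's description of (co)algebras \cite{Lin69,Str72}, the full sub-2-category of $[\K_\lambda,\Cat]$ spanned by the sorts is dual to the 2-category of $Q$-coalgebras. A sort $X$ corresponds to a coalgebra on $|X|$, and $\K_\lambda(A,-)$ corresponds to the cofree coalgebra $QA$. When $\K_\tau$ is cocomplete, pointwise limits of sorts correspond to colimits of coalgebras.

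\begin{definition}\label{presentable}
An $\F$-category $\K$ is \emph{tightly $\kappa$-presentable} if
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P1} $\K_\tau$ is a locally $\kappa$-presentable 2-category;
\item\label{P2} the classifier $Q$ exists and preserves $\kappa$-filtered colimits;
\item\label{P3} each cofree coalgebra is a $\kappa$-filtered colimit of coalgebras with $\kappa$-presentable carriers.
\end{enumerate}
It is \emph{locally $(w,\kappa)$-presentable} if it is also $w$-exact. A \emph{$(w,\kappa)$-theory} is a small $\wb$-exact $\F$-category with $\kappa$-small tight limits.
\end{definition}

We regard a small $\F$-category with $\kappa$-small tight limits as a tight sketch, whose cones are all such limit cones.

\begin{remark}\label{uniformise}
Suppose that $\K_\tau$ is locally presentable and that $Q$ exists and is accessible. By \cite[Theorem~2.19]{AR94}, there is a $\kappa$ for which \ref{P1} and \ref{P2} hold and $Q$ preserves $\kappa$-presentable objects. Writing $A$ as a $\kappa$-filtered colimit of $\kappa$-presentable objects $A_i$, we have $QA\cong\colim QA_i$, so \ref{P3} holds too. In fact, \ref{P3} follows from \ref{P1} and \ref{P2} for every uncountable $\kappa$ \cite[Appendix~A]{Hen20}, but we shall not need this.
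\end{remark}

\begin{lemma}\label{sort-lemma}
Let $\K$ satisfy \ref{P1} and \ref{P2}.
\begin{enumerate}
\item $\Th(\K)$ is a $(w,\kappa)$-theory. It is closed in $\Fun_\wb(\K)$ under limits with $\kappa$-small $\wb$-pointwise weights.
\item If $X$ is a $\kappa$-sort and $(X_i)$ is a $\kappa$-cofiltered diagram of sorts in $[\K_\lambda,\Cat]$, then
\[\colim_i\,[\K_\lambda,\Cat](X_i,X)\cong[\K_\lambda,\Cat](\lim_iX_i,X).\]
\item If each $\K_\lambda(A,-)$ is a retract in $[\K_\lambda,\Cat]$ of a small weighted limit of $\kappa$-sorts, then \ref{P3} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\kappa$-presentable object carries only a set of coalgebra structures, so $\Th(\K)$ is small. Loose morphisms of $\Fun_\wb(\K)$ restrict to 2-natural transformations on $\K_\tau$. Hence a pointwise $\kappa$-small limit of $\kappa$-sorts is represented on $\K_\tau$ by a $\kappa$-small colimit of $\kappa$-presentable objects. This applies in particular to $\wb$-graphs. Similarly, a loose retract of a $\kappa$-sort is represented by a retract of a $\kappa$-presentable object. Now apply Proposition~\ref{fun-exact}.

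(2) The category of coalgebra morphisms from a coalgebra on $A$ to one on $B$ is an equaliser of two functors $\K_\tau(A,B)\rightrightarrows\K_\tau(A,QB)$. Colimits of coalgebras are computed on carriers. By \ref{P2}, a coalgebra with $\kappa$-presentable carrier is therefore a $\kappa$-presentable coalgebra. The claim is the dual of this statement.

(3) By the proof of (2), we may apply \ref{K4} to the coalgebras with $\kappa$-presentable carriers.
\end{proof}

For such a $\K$, the inclusion $\Th(\K)\to\Fun_\wb(\K)$ transposes by Theorem~\ref{symmetry} to an $\F$-functor
\[E\colon\K\to\Mod_w(\Th(\K)),\qquad(EA)(X)=XA.\]
Each $EA$ is a model because tight limits of sorts are pointwise.

The next result needs no admissibility hypothesis.

\begin{proposition}\label{mod-presentable}
For every $\kappa$-ary sketch $\cS$, the $\F$-category $\K=\Mod_w(\cS)$ is tightly $\kappa$-presentable, and $\ev$ takes values in $\Th(\K)$.
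\end{proposition}

\begin{proof}
By \ref{K1}, condition \ref{P1} holds, and the inclusion $I\colon\K_\tau\to[\bS_\lambda,\Cat]$ preserves $\kappa$-filtered colimits and has a left adjoint $L$. The 2-functor $\ev_X$ is represented on $\K_\tau$ by $L\,\bS_\lambda(X,-)$, so it is a $\kappa$-sort.

By its definition, the category $\Fun_w(\bS)_\lambda(M,N)$ is built from the categories $[MX,NY]$ by small products, inserters, equifiers and equalisers, 2-naturally in $M,N\in[\bS_\lambda,\Cat]$. It is therefore continuous and accessible in $N$, and so is represented by an object $Q_0M$. It also sends colimits in $M$ to limits, so $Q_0$ is cocontinuous. Then $Q=LQ_0I$ is a classifier for $\K$, and \ref{P2} holds.

Put $\T=\Th(\K)$. By naturality in Theorem~\ref{symmetry}, the composite of $E$ with restriction along $\ev\colon\bS\to\T$ is the inclusion $\K\to\Fun_w(\bS)$. Hence $\K_\lambda(A,B)$ is a retract of $\Fun_w(\T)_\lambda(EA,EB)$, 2-naturally in $B\in\K_\lambda$. Since $\T$ has $\wb$-graphs, Lemma~\ref{extension} identifies the latter with $[\T_\tau,\Cat](EA,EB)$. As a 2-functor of $B$, this is the limit of the inclusion $\T_\tau\to[\K_\lambda,\Cat]$ weighted by $EA$. So \ref{P3} holds by Lemma~\ref{sort-lemma}(3).
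\end{proof}

\section{The duality}\label{the-duality}

Let $\T$ be a small $\F$-category with $\kappa$-small tight limits and $\wb$-graphs. By Propositions~\ref{mod-exact} and~\ref{mod-presentable}, $\Mod_w(\T)$ is locally $(w,\kappa)$-presentable. Put $\B=\Lex_\kappa(\T_\tau)$. By Lemma~\ref{extension}, the restriction 2-functor
\[U\colon\Mod_w(\T)_\lambda\to\B\]
is invertible on hom-categories. By \ref{K3}, $U_\tau$ has a left adjoint $F$. The 2-functor $yX=\T_\lambda(X,-)$ is a model, since tight limits are limits in $\T_\lambda$. By the Yoneda lemma, $F$ sends $\T_\tau(X,-)$ to $yX$. We keep this notation throughout the section.

\subsection{Reconstructing the models}

\begin{theorem}\label{reconstruct-models}
If $\K$ is locally $(w,\kappa)$-presentable, then $E\colon\K\to\Mod_w(\Th(\K))$ is an equivalence.
\end{theorem}

\begin{proof}
Put $\T=\Th(\K)$ and $V=UE\colon\K_\lambda\to\B$. We first show that $V$, and hence $E$, is invertible on loose hom-categories.

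Let $A\in\K$. By \ref{P3}, $\K_\lambda(A,-)$ is a $\kappa$-cofiltered limit of $\kappa$-sorts $X_i$. Let $a_i\in X_iA$ be the elements corresponding to the projections. For $X\in\T$, the Yoneda lemma and Lemma~\ref{sort-lemma}(2) give
\[(VA)(X)=XA\cong[\K_\lambda,\Cat](\K_\lambda(A,-),X)\cong\colim_i\T_\tau(X_i,X).\]
So the $a_i$ exhibit $VA$ as the colimit of the $\T_\tau(X_i,-)$. It follows that $\B(VA,VB)\cong\lim_iX_iB$. The composite
\[\K_\lambda(A,B)\xrightarrow{V}\B(VA,VB)\cong\lim_iX_iB\]
sends $f$ to $(X_if\,a_i)_i$. It is invertible by the choice of the $X_i$.

It remains to show that $E_\tau$ is an equivalence of 2-categories. Both $E_\tau$ and $V_\tau$ preserve limits and $\kappa$-filtered colimits, since every $\kappa$-sort does so on $\K_\tau$. By \ref{K3}, $V_\tau$ has a left adjoint $F'$, which sends $\T_\tau(X,-)$ to $|X|$. By Lemma~\ref{beck}, both $V_\tau$ and $U_\tau$ are monadic. As $V_\tau=U_\tau E_\tau$, it suffices to show that the canonical transformation $F\tto E_\tau F'$ is invertible, for then the two monads agree.

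Both $F$ and $E_\tau F'$ preserve $\kappa$-filtered colimits. By \ref{K2}, we need only consider the component at a representable $\T_\tau(X,-)$. Evaluated at $Y\in\T$, this is the functor
\[\T_\lambda(X,Y)\to Y|X|\]
that applies a loose morphism to the universal element of $X|X|$. Since $\K$ has $w$-graphs, Lemma~\ref{extension} gives $\T_\lambda(X,Y)\cong[\K_\tau,\Cat](X,Y)$. The functor is then invertible by the Yoneda lemma.
\end{proof}

\subsection{Reconstructing the theory}

Each of the exactness conditions is responsible for one property of $\ev$.

\begin{theorem}\label{reconstruct-theory}
Let $\T$ be a small $\F$-category with $\kappa$-small tight limits and $\wb$-graphs, and put $\K=\Mod_w(\T)$. The $\F$-functor $\ev\colon\T\to\Th(\K)$
\begin{enumerate}
\item is invertible on loose hom-categories;
\item is fully faithful if and only if $\T$ is separated;
\item is an equivalence if and only if $\T$ is $\wb$-exact.
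\end{enumerate}
\end{theorem}

\begin{proof}
(1) The sort $\ev_X$ has carrier $yX$, and $\K$ has $w$-graphs. Lemma~\ref{extension} and the Yoneda lemma give
\[\Th(\K)_\lambda(\ev_X,\ev_Y)\cong[\K_\tau,\Cat](\ev_X,\ev_Y)\cong\ev_Y(yX)=\T_\lambda(X,Y).\]
This isomorphism sends $\ev_f$ to $f$.

The conditions in (2) and (3) are necessary because $\Th(\K)$ is $\wb$-exact. For their sufficiency, let $M$ be a model. Consider the pairs $(Z,m)$ with $m\in MZ$, and the tight morphisms between them. By \ref{K2}, these form a $\kappa$-cofiltered category, and $UM\cong\colim\T_\tau(Z,-)$. Consequently
\begin{equation}\label{resolution}
FUM\cong\colim_{(Z,m)}yZ,\qquad\K_\lambda(M,-)\cong\B(UM,U-)\cong\lim_{(Z,m)}\ev_Z.
\end{equation}
The colimit is computed pointwise, being $\kappa$-filtered. The unit $UM\to UFUM$ underlies a loose morphism $\eta\colon M\lto FUM$. It sends $m\in MZ$ to the class of $1_Z$ at the stage $(Z,m)$.

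(2) Let $\T$ be separated, and let $f\colon X\lto Y$ be such that $\ev_f$ is tight. Then every loose morphism of models commutes strictly with $f$. Apply this to $\eta$ for $M=yX$, and evaluate at $1_X\in MX$. We find that two objects of $(FUM)(Y)$ are equal: the class of $f$ at the stage $(X,1_X)$, and the class of $1_Y$ at the stage $(Y,f)$.

As the colimit is filtered, they become equal at some stage $(Z,h)$. That is, there are a loose morphism $h\colon X\lto Z$ and tight morphisms $a\colon Z\to X$ and $b\colon Z\to Y$ with
\[ah=1,\qquad bh=f,\qquad fa=b.\]
So $a$ is a cover and $fa$ is tight. Hence $f$ is tight.

(3) Let $\T$ be $\wb$-exact. We first show that every $\kappa$-sort $P$ admits a cover $e\colon\ev_Y\to P$. Put $M=|P|$. The universal element of $PM$ determines a tight morphism $e_0\colon\K_\lambda(M,-)\to P$ in $\Fun_\wb(\K)$. After restriction to $\K_\tau$, it has the section
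\[P\cong\K_\tau(M,-)\hookrightarrow\K_\lambda(M,-).\]
So $e_0$ is a cover, by Lemma~\ref{extension}. By \eqref{resolution} and Lemma~\ref{sort-lemma}(2), $e_0$ factors as a projection $\K_\lambda(M,-)\to\ev_Y$ followed by a tight morphism $e\colon\ev_Y\to P$. Then $e$ is also a cover. Let $s$ be a section of it.

Let $k_1,k_2\colon R\to\ev_Y$ be the kernel pair of $e$. As $R$ is a $\kappa$-sort, it too admits a cover $d\colon\ev_Z\to R$, with a section $s'$. Put
\[u=k_1d,\qquad v=k_2d,\qquad t=s'\langle1,se\rangle\colon\ev_Y\lto\ev_Z.\]
Then $ut=1$ and $vt=se$. Also $vtu=seu=sev=vtv$. By (1) and (2), $(u,v,t)$ is the image of a contractible pair in $\T$. That pair has a quotient, whose image consists of a cover $e'\colon\ev_Y\to\ev_X$ and a section $s''$ with $s''e'=se$.

Thus $P$ and $\ev_X$ split the same idempotent, and $es''$ and $e's$ are mutually inverse. Since $(es'')e'=e$ and $(e's)e=e'$, both are tight by separatedness of $\Th(\K)$. So $P$ is tightly isomorphic to $\ev_X$.
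\end{proof}

\subsection{The main theorem}

For tightly $\kappa$-presentable $\K$ and $\K'$, let $\Cont(\K,\K')$ be the full sub-$\F$-category of $\Fun_\wb(\K,\K')$ spanned by the $\F$-functors whose tight parts preserve limits and $\kappa$-filtered colimits. By \ref{K3}, $\Th(\K)=\Cont(\K,\Cat)$.

\begin{lemma}\label{adjunction}
Let $\cS$ be a $\kappa$-ary $w$-admissible sketch, and let $\K$ be tightly $\kappa$-presentable. The isomorphism of Theorem~\ref{symmetry} restricts to
\[\Mod_w(\cS,\Th(\K))\cong\Cont(\K,\Mod_w(\cS)).\]
\end{lemma}

\begin{proof}
Limits in $\Th(\K)$ with the weights of $\cS$ exist and are pointwise, by Lemma~\ref{sort-lemma}(1). A tight morphism of sorts is invertible when its components are. So a cone with such a weight is a limit cone exactly when it is one pointwise. Limits and $\kappa$-filtered colimits in $\Mod_w(\cS)_\tau$ are also pointwise, by \ref{K1}. Each side therefore consists of the objects that are models in the variable from $\bS$ and $\kappa$-sorts in the variable from $\K$.
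\end{proof}

Let $\mathbf{TH}_{w,\kappa}$ be the 2-category of $(w,\kappa)$-theories, $\F$-functors preserving $\kappa$-small tight limits, and $\F$-natural transformations. Let $\mathbf{LP}_{w,\kappa}$ be the 2-category of locally $(w,\kappa)$-presentable $\F$-categories, with hom-categories given by the objects and tight morphisms of $\Cont(\K,\K')$.

\begin{theorem}\label{duality}
The 2-functor
\[\Mod_w\colon\mathbf{TH}_{w,\kappa}\op\to\mathbf{LP}_{w,\kappa}\]
is a biequivalence, with inverse $\Th$. Moreover, for $(w,\kappa)$-theories $\T$ and $\T'$, precomposition gives an equivalence of $\F$-categories
\[\Mod_w(\T,\T')\simeq\Cont(\Mod_w(\T'),\Mod_w(\T)).\]
\end{theorem}

\begin{proof}
The 2-functor takes values in $\mathbf{LP}_{w,\kappa}$ by Propositions~\ref{mod-exact} and~\ref{mod-presentable}. It is surjective up to equivalence by Lemma~\ref{sort-lemma}(1) and Theorem~\ref{reconstruct-models}. Theorem~\ref{reconstruct-theory} and Lemma~\ref{adjunction} give
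\[\Mod_w(\T,\T')\simeq\Mod_w\big(\T,\Th(\Mod_w(\T'))\big)\cong\Cont(\Mod_w(\T'),\Mod_w(\T)).\]
This composite sends $H$ to $M\mapsto MH$. Restricting it to tight morphisms shows that the 2-functor is an equivalence on hom-categories.
\end{proof}

\begin{example}
If every morphism of $\K$ is tight, then $Q$ is the identity, and $\Th(\K)$ is the opposite of the 2-category of $\kappa$-presentable objects. We recover the duality of \cite{Kel82}.
\end{example}

\begin{example}
Let $\K$ be the $\F$-category of strict monoidal categories, with strict and lax monoidal functors, and take $\kappa=\omega$. The $Q$-coalgebras are the multicategories \cite[\S6.2]{Ste25}. So $\Th(\K)_\tau$ is the opposite of the 2-category of finitely presentable multicategories. The loose morphisms correspond to strict monoidal functors between the strict monoidal categories that these freely generate. The sort of morphisms $x\otimes y\to z$ corresponds to the multicategory generated by one binary multimorphism.
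\end{example}

\section{Applications}\label{applications}

\subsection{The recognition theorem}

For a 2-monad $T$, let $T\Alg_w$ be the $\F$-category of strict algebras, with the strict morphisms as tight and the $w$-morphisms as loose. Following \cite{KL97}, we call $T$ \emph{$w$-idempotent} if every morphism between the carriers of two algebras underlies a unique $w$-morphism.

An $\F$-functor $H$ satisfies \emph{$l$-doctrinal adjunction} if, for each tight $f$, every adjunction $Hf\dashv g$ lifts uniquely along $H$ to an adjunction with left adjoint $f$. For $c$ one uses adjunctions $g\dashv Hf$, and for $p$ one uses adjoint equivalences.

\begin{theorem}[{\cite[\S6]{Bou14}}]\label{bourke}
Let $H\colon\K\to\B$ be an $\F$-functor to a 2-category, where $\K$ and $\B$ have $w$-graphs. Suppose that $H_\tau$ is monadic, with 2-monad $T$. Suppose also that $H$ is locally faithful, reflects identity 2-cells, and satisfies $w$-doctrinal adjunction. Then $\K\simeq T\Alg_w$ over $\B$.
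\end{theorem}

\begin{theorem}\label{recognition}
The following are equivalent for an $\F$-category $\K$.
\begin{enumerate}
\item $\K$ is locally $(w,\kappa)$-presentable.
\item $\K\simeq\Mod_w(\cS)$ for a $\kappa$-ary tight sketch $\cS$.
\item $\K\simeq\Mod_w(\cS)$ for a $\kappa$-ary $w$-admissible sketch $\cS$.
\item $\K\simeq T\Alg_w$ for a 2-monad $T$, preserving $\kappa$-filtered colimits, on a locally $\kappa$-presentable 2-category.
\item Condition (4) holds with $T$ $w$-idempotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{reconstruct-models} gives (1)$\Rightarrow$(2), and Example~\ref{rigged} gives (2)$\Rightarrow$(3). Propositions~\ref{mod-exact} and~\ref{mod-presentable} give (3)$\Rightarrow$(1). Clearly (5)$\Rightarrow$(4).

For (1)$\Rightarrow$(5), take $V\colon\K_\lambda\to\B$ as in the proof of Theorem~\ref{reconstruct-models}. Then $V_\tau$ is monadic, and its 2-monad $T$ preserves $\kappa$-filtered colimits. Since $V$ is invertible on hom-categories, it satisfies the remaining hypotheses of Theorem~\ref{bourke}. So $\K\simeq T\Alg_w$ over $\B$. The forgetful 2-functor on $w$-morphisms is then invertible on hom-categories, so $T$ is $w$-idempotent.

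For (4)$\Rightarrow$(2), let $T$ be defined on $\B$, and let $\B_\kappa$ consist of the $\kappa$-presentable objects. Let $j\colon\B_\kappa\op\to\mathscr L$ be the identity-on-objects 2-functor in which $\mathscr L$ is opposite to the 2-category of free algebras on $\B_\kappa$ and strict morphisms. By the nerve theorem \cite{BG19}, the 2-category of algebras and strict morphisms is equivalent, over $\B\simeq\Lex_\kappa(\B_\kappa\op)$, to the 2-category of those $M\colon\mathscr L\to\Cat$ for which $Mj$ preserves $\kappa$-small limits.

Make $\mathscr L$ into a tight sketch $\cS$, whose tight morphisms and cones are the images under $j$ of the morphisms and the $\kappa$-small limit cones. Restriction along $j$ gives an $\F$-functor $H\colon\Mod_w(\cS)\to\B$, and $H_\tau$ is monadic with 2-monad $T$. As $j$ is the identity on objects, $H$ is locally faithful and reflects identity 2-cells.

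Let $\phi$ be tight, and let $H\phi\dashv\psi$ be an adjunction. The mates of the naturality squares of $\phi$ give the unique lax natural structure on $\psi$ for which the unit and counit are modifications on $\mathscr L$. These mates are identities on the image of $j$, because there $\psi$ is natural and the unit and counit are modifications. So $H$ satisfies doctrinal adjunction. Finally, $\Mod_w(\cS)$ has $w$-graphs by Proposition~\ref{mod-exact}. Hence $\Mod_w(\cS)\simeq T\Alg_w$ by Theorem~\ref{bourke}.
\end{proof}

\begin{remark}
For an arbitrary sketch $\cS$, the $\F$-category $\Mod_w(\cS)$ is separated, and is tightly $\kappa$-presentable for some $\kappa$. So it is presented by a tight sketch, or by an accessible 2-monad, if and only if it has $w$-graphs and quotients of contractible pairs. In particular, no such presentation exists in Example~\ref{monos}.
\end{remark}

\begin{corollary}
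If $\cS$ is a $\kappa$-ary tight sketch and $\C$ is locally $(w,\kappa)$-presentable, then so is $\Mod_w(\cS,\C)$. This applies in particular when $\C$ is a locally $\kappa$-presentable 2-category.
\end{corollary}

\begin{proof}
Write $\C\simeq\Mod_w(\cS')$ with $\cS'$ tight and $\kappa$-ary. By \cite[Theorem~7.6]{ABK24}, we have $\Mod_w(\cS,\C)\simeq\Mod_w(\cS\otimes_w\cS')$, where $\cS\otimes_w\cS'$ is a sketch whose weights are those of $\cS$ and $\cS'$.
\end{proof}

\subsection{Classifying theories}

Call an $\F$-category $\C$, not necessarily small, a \emph{$(w,\kappa)$-target} if it is $\wb$-exact and has $\kappa$-small tight limits. Every complete 2-category is a target. So is $\Mod_\wb(\cS')$ for every $\wb$-admissible sketch $\cS'$.

By a \emph{subtheory} of $\C$ we mean a small full sub-$\F$-category closed, up to tight isomorphism, under $\kappa$-small tight limits, $\wb$-graphs and quotients. A subtheory is a $(w,\kappa)$-theory. Every set of objects lies in a subtheory, obtained by closing under these operations $\kappa$ times.

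\begin{proposition}\label{limits}
A $(w,\kappa)$-target has all limits with $\kappa$-small $\wb$-pointwise weights, and in particular all $\kappa$-small $\wb$-rigged limits. An $\F$-functor between targets preserves these limits as soon as it preserves $\kappa$-small tight limits.
\end{proposition}

\begin{proof}
A theory $\T$ is equivalent to $\Th(\Mod_w(\T))$, in which these limits exist and are pointwise by Lemma~\ref{sort-lemma}(1). Under such equivalences, a morphism of theories $H\colon\T\to\T'$ becomes precomposition with $\Mod_w(H)$. It therefore preserves pointwise limits. This proves the claims for small targets.

In general, form the limit in a subtheory containing the diagram. It remains a limit in every larger subtheory, and hence in $\C$. An $\F$-functor between targets sends each subtheory into a subtheory, so the second claim also reduces to the small case.
\end{proof}

\begin{theorem}\label{classifying}
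Let $\cS$ be a $\kappa$-ary $w$-admissible sketch, and put $\T=\Th(\Mod_w(\cS))$. Then $\ev\colon\bS\to\T$ is a model of $\cS$. For every $(w,\kappa)$-target $\C$, restriction along it is an equivalence of $\F$-categories
\[\Mod_w(\T,\C)\simeq\Mod_w(\cS,\C).\]
\end{theorem}

\begin{proof}
Under Lemma~\ref{adjunction}, $\ev$ corresponds to the identity of $\Mod_w(\cS)$, so it is a model. Restriction along it sends models to models, by Proposition~\ref{limits}. The restriction $\ev^*\colon\Mod_w(\T)\to\Mod_w(\cS)$ is left inverse to the equivalence $E$ of Theorem~\ref{reconstruct-models}, so it is an equivalence.

If $\C$ is small, then $\C\simeq\Th(\K)$ for $\K=\Mod_w(\C)$. By Lemma~\ref{adjunction} and naturality in Theorem~\ref{symmetry}, the restriction in the statement becomes
\[\Cont(\K,\ev^*)\colon\Cont(\K,\Mod_w(\T))\to\Cont(\K,\Mod_w(\cS)),\]
which is an equivalence. For general $\C$, the inclusion of a subtheory preserves the relevant limits by Proposition~\ref{limits}, and reflects them as it is full. Each side is thus the directed union of the corresponding $\F$-categories of models in the subtheories of $\C$, and the result follows.
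\end{proof}

So $\T$ is the free $(w,\kappa)$-theory on $\cS$, and it has the same weak morphisms as $\cS$. It depends only on $\Mod_w(\cS)$, which gives the following.

\begin{corollary}[Morita theorem]
The following are equivalent for $\kappa$-ary $w$-admissible sketches $\cS$ and $\cS'$.
\begin{enumerate}
\item $\Mod_w(\cS)\simeq\Mod_w(\cS')$.
\item The free $(w,\kappa)$-theories on $\cS$ and $\cS'$ are equivalent.
\item $\Mod_w(\cS,\C)\simeq\Mod_w(\cS',\C)$ for every $(w,\kappa)$-target $\C$.\qed
\end{enumerate}
\end{corollary}

\subsection{An embedding theorem}

Our last result needs neither presentability nor quotients. It shows that finitary axioms already force loose morphisms to be $w$-natural transformations, and tight morphisms to be the strict ones among them.

\begin{theorem}\label{embedding}
Let $\C$ be a small $\F$-category with finite tight limits and $w$-graphs. Then $\C$ is separated if and only if, for some small $\F$-category $\J$, there is a fully faithful $\F$-functor $\C\to\Fun_w(\J)$ preserving finite tight limits and $w$-graphs.
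\end{theorem}

\begin{proof}
If there is such an embedding, then $\C$ is separated by Proposition~\ref{fun-exact}. Conversely, we follow Theorem~\ref{reconstruct-theory} with $\kappa=\omega$ and with $w$ and $\wb$ exchanged. Let $\J$ be a small full sub-$\F$-category of $\Mod_\wb(\C)$ that is closed under $\wb$-graphs and contains the models $yX$ and $FUyX$ for all $X\in\C$. The proofs of parts (1) and (2) of that theorem use no other models, so they show that $\ev\colon\C\to\Fun_w(\J)$ is fully faithful.

Every model preserves finite tight limits, and hence $w$-graphs by Lemma~\ref{preservation}. These limits are pointwise in $\Fun_w(\J)$, so $\ev$ preserves them too.
\end{proof}

\section{Future directions}\label{future}

\begin{itemize}
\item We have not characterised $\Mod_w(\cS)$ for sketches with arbitrary weights. Proposition~\ref{mod-presentable} and separatedness give necessary conditions, and Example~\ref{monos} shows that the class is strictly larger than the exact one when $w=p$.
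\item Our models take values in $\Cat$ or in exact $\F$-categories. The base of enrichment $\F$, viewed as an $\F$-category, is not separated, so models in it require a different duality.
\item For $w=p$, the proof of Theorem~\ref{reconstruct-models} exhibits $\K_\lambda$ as a full sub-2-category of a locally presentable 2-category. It would be useful to read off from $\Th(\K)$ whether $\K_\lambda$ is accessible. This bears on \cite[Theorem~9.4]{Bou21}, which is stated there without proof and which we do not address.
\end{itemize}

\appendix

\section{Extending transformations to loose morphisms}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{extension}]
Take $w=l$. Let $M,N\colon\K_\lambda\to\Cat$ be 2-functors, and let $\phi$ be a 2-natural transformation between their restrictions to $\K_\tau$. For $f\colon A\lto B$, with graph $(G,\pi_1,\pi_2,\varpi)$ and section $r$ as in \eqref{section}, define
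\[\phi_f=N\varpi\,\phi_G\,Mr\colon\ \phi_B\,Mf\tto Nf\,\phi_A.\]
We claim that, for all tight $u\colon X\to A$ and $v\colon X\to B$ and every 2-cell $\theta\colon v\tto fu$,
\begin{equation}\label{key}
N\theta\,\phi_X=(\phi_f\,Mu)\circ(\phi_B\,M\theta).
\end{equation}
The triple $(u,v,\theta)$ factors through $G$ by a tight morphism, so it suffices to treat $(\pi_1,\pi_2,\varpi)$. There is a unique 2-cell $\rho\colon1\tto r\pi_1$ with $\pi_1\rho=1$ and $\pi_2\rho=\varpi$. By the interchange law, the right-hand side of \eqref{key} is
\[\big(N\varpi\,\phi_G\,M(r\pi_1)\big)\circ\big(N\pi_2\,\phi_G\,M\rho\big)=\big(N(f\pi_1)\,\phi_G\,M\rho\big)\circ\big(N\varpi\,\phi_G\big).\]
The first factor on the right is $Nf\,\phi_A\,M(\pi_1\rho)$, which is an identity. This proves \eqref{key}. If $s\colon A\lto X$ satisfies $us=1$ and $\theta s=1$, then whiskering \eqref{key} by $Ms$ gives
\begin{equation}\label{formula}
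\phi_f=N\theta\,\phi_X\,Ms.
\end{equation}
We now check that the 2-cells $\phi_f$ make $\phi$ a loose morphism of $\Fun_c(\K)$.

\emph{Tight morphisms.} If $f$ is tight, take $u=s=1_A$, $v=f$ and $\theta=1$ in \eqref{formula}. This shows that $\phi_f$ is an identity.

\emph{Composition.} Given $g\colon B\lto C$, let $(G',\pi_1',\pi_2',\varpi')$ be the graph of $g\pi_2\colon G\lto C$, with section $r'$. Apply \eqref{formula} to $gf$ with
\[u=\pi_1\pi_1',\qquad v=\pi_2',\qquad\theta=(g\varpi\pi_1')\circ\varpi',\qquad s=r'r.\]
We obtain $\phi_{gf}=(Ng\,\phi_f)\circ(N\varpi'\,\phi_{G'}\,Ms)$. Next apply \eqref{key} to $g$ and $\varpi'\colon\pi_2'\tto g\pi_2\pi_1'$, and whisker by $Ms$. This shows that the second factor is $\phi_g\,Mf$, as required.

\emph{2-cells.} Given $\alpha\colon f\tto g\colon A\lto B$, apply \eqref{key} to $g$ and $\theta=(\alpha\pi_1)\circ\varpi$, and whisker by $Mr$. We obtain
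\begin{equation}\label{two-cells}
(N\alpha\,\phi_A)\circ\phi_f=\phi_g\circ(\phi_B\,M\alpha).
\end{equation}

When $w=p$, equation \eqref{key} is available only for invertible $\theta$, so this last step needs another argument. Let $(G',\pi_1',\pi_2',\varpi')$ now be the graph of $g\pi_1\colon G\lto B$, with section $r'$, and put $s=r'r$. The 2-cell
\[\beta=\varpi'^{-1}\circ(\alpha\pi_1\pi_1')\circ(\varpi\pi_1')\colon\ \pi_2\pi_1'\tto\pi_2'\]
lies in $\K_\tau$, so $\phi_B\,M\beta=N\beta\,\phi_{G'}$. Whisker this by $Ms$. Using $\beta s=\alpha$, and \eqref{formula} for $f$ and for $g$, we obtain $\phi_B\,M\alpha=\phi_g^{-1}\circ(N\alpha\,\phi_A)\circ\phi_f$. This is \eqref{two-cells}.

\emph{Uniqueness.} Any loose morphism restricting to $\phi$ satisfies \eqref{key}, since this is its naturality condition at $\theta$. It therefore satisfies \eqref{formula}, which determines its 2-cells.

\emph{Modifications.} Let $\Gamma\colon\phi\tto\psi$ be a modification on $\K_\tau$. Apply the interchange law to $N\varpi$ and $\Gamma_G$, and whisker by $Mr$. This gives $(Nf\,\Gamma_A)\circ\phi_f=\psi_f\circ(\Gamma_B\,Mf)$, so $\Gamma$ is a modification on $\K_\lambda$.
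\end{proof}

\begin{thebibliography}{ABK24}

\bibitem[ABK24]{ABK24} N.~Arkor, J.~Bourke and J.~Ko. \emph{Enhanced 2-categorical structures, two-dimensional limit sketches and the symmetry of internalisation}. arXiv:2412.07475 (2024).

\bibitem[AR94]{AR94} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally presentable and accessible categories}. Cambridge University Press, 1994.

\bibitem[BG13]{BG13} J.~Bourke and R.~Garner. \emph{On semiflexible, flexible and pie algebras}. J.~Pure Appl.\ Algebra 217 (2013).

\bibitem[BG19]{BG19} J.~Bourke and R.~Garner. \emph{Monads and theories}. Adv.\ Math.\ 351 (2019).

\bibitem[BKP89]{BKP89} R.~Blackwell, G.~M.~Kelly and A.~J.~Power. \emph{Two-dimensional monad theory}. J.~Pure Appl.\ Algebra 59 (1989).

\bibitem[Bou14]{Bou14} J.~Bourke. \emph{Two-dimensional monadicity}. Adv.\ Math.\ 252 (2014).

\bibitem[Bou21]{Bou21} J.~Bourke. \emph{Accessible aspects of 2-category theory}. J.~Pure Appl.\ Algebra 225 (2021).

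\bibitem[DO22]{DO22} I.~Di~Liberti and A.~Osmond. \emph{Bi-accessible and bipresentable 2-categories}. arXiv:2203.07046 (2022).

\bibitem[Dub70]{Dub70} E.~J.~Dubuc. \emph{Kan extensions in enriched category theory}. Lecture Notes in Math.\ 145. Springer, 1970.

\bibitem[GT26]{GT26} N.~Gambino and G.~Tendas. \emph{Isoregular theories, accessible 2-categories, and free constructions}. arXiv:2606.26717 (2026).

\bibitem[GU71]{GU71} P.~Gabriel and F.~Ulmer. \emph{Lokal pr\"asentierbare Kategorien}. Lecture Notes in Math.\ 221. Springer, 1971.

\bibitem[Hen20]{Hen20} S.~Henry. \emph{Combinatorial and accessible weak model categories}. arXiv:2005.02360 (2020).

\bibitem[Her01]{Her01} C.~Hermida. \emph{From coherent structures to universal properties}. J.~Pure Appl.\ Algebra 165 (2001).

\bibitem[Kel82]{Kel82} G.~M.~Kelly. \emph{Structures defined by finite limits in the enriched context, I}. Cahiers Topologie G\'eom.\ Diff\'erentielle 23 (1982).

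\bibitem[KL97]{KL97} G.~M.~Kelly and S.~Lack. \emph{On property-like structures}. Theory Appl.\ Categ.\ 3 (1997).

\bibitem[Ko26]{Ko26} J.~Ko. \emph{Enhanced 2-categories of models of sketches as enhanced 2-categories of algebras over monads}. arXiv:2605.04516 (2026).

\bibitem[Lin69]{Lin69} F.~E.~J.~Linton. \emph{An outline of functorial semantics}. In: Lecture Notes in Math.\ 80. Springer, 1969.

\bibitem[LS12]{LS12} S.~Lack and M.~Shulman. \emph{Enhanced 2-categories and limits for lax morphisms}. Adv.\ Math.\ 229 (2012).

\bibitem[\v St\v e25]{Ste25} M.~\v St\v ep\'an. \emph{Lax structures in 2-category theory}. arXiv:2504.04467 (2025).

\bibitem[Str72]{Str72} R.~Street. \emph{The formal theory of monads}. J.~Pure Appl.\ Algebra 2 (1972).

\end{thebibliography}

\end{document}
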